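\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=30mm,right=30mm,top=28mm,bottom=32mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\one}{\mathbf{1}}

\title{Power Sums and the Rationality of Symmetric Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breloer and Riener proved that the symmetric Hilbert series of a homogeneous symmetric ideal is rational under a support condition. We give a short proof of this theorem. Averaging the multiples of a single element of the ideal shows that the invariant rings of all large truncated quotients are generated by the same finite list of power sums. Rationality follows at once, with an explicit denominator, and the argument also covers the isotypic Hilbert series. By a separate argument we then prove rationality for every nonzero homogeneous symmetric ideal, as Breloer and Riener conjectured.
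\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $K$ be a field of characteristic $0$. Although the ring $K[X]=K[x_1,x_2,\dots]$ is not Noetherian, its \emph{symmetric} ideals, those stable under permuting the variables, have strong finiteness properties. Each is generated by finitely many orbits, by work of Cohen \cite{Coh67} and of Aschenbrenner and Hillar \cite{AH07}. For a homogeneous symmetric ideal $I$, this finiteness is reflected in the Hilbert series of the truncations
\[
K[X_n]/I_n,\qquad K[X_n]=K[x_1,\dots,x_n],\quad I_n=I\cap K[X_n].
\]
Nagel and R\"omer \cite{NR17} showed that these series assemble into a rational function of two variables, and Krone, Leykin and Snowden \cite{KLS17} gave a second proof. Recently, Breloer and Riener \cite{BR26} studied the contribution of individual representations of the symmetric group $\Sym(n)$. The purpose of this paper is to give a simpler proof of their main theorem.

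\medskip

\noindent\textbf{The symmetric Hilbert series.}
The theorem concerns the graded algebras
\[
A_n=(K[X_n]/I_n)^{\Sym(n)}
\]
and the following hypothesis.
\begin{enumerate}
\item[$(\dagger)$] Some $f\in I$ has a monomial $m_1$ such that every other monomial of $f$ involves a variable not occurring in $m_1$.
\end{enumerate}
We use it only through an immediate consequence. Let $\one_a=(1,\dots,1,0,0,\dots)$ be the point with $a$ leading ones.
\begin{enumerate}
\item[$(\ast)$] There are a homogeneous $f\in I$ and an integer $a\ge1$ with $f(\one_a)\neq0$.
\end{enumerate}

\begin{theorem}\label{thm_main}
For every homogeneous symmetric ideal $I\subset K[X]$, the Hilbert series $H(A_n;t)$ converge coefficientwise to a series $H^{\Sym}(K[X]/I;t)$ whose coefficients are non-negative integers. Under $(\dagger)$ this series is rational. More precisely, $(\dagger)$ implies $(\ast)$, and for any $f$ and $a$ as in $(\ast)$,
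\[
H^{\Sym}(K[X]/I;t)=\frac{Q(t)}{(1-t)(1-t^2)\cdots(1-t^D)},\qquad D=\deg f+a-1,\quad Q\in\ZZ[t].
\]
\end{theorem}

The first two assertions are \cite[Theorem 1.1]{BR26}. The form of $(\ast)$ also lets us drop the assumption that $\overline K$ is uncountable from \cite[Corollary 1.2]{BR26}.

\begin{corollary}\label{cor_geometric}
Let $p\ge1$ and $q\ge0$. Suppose that every zero $(z_1,z_2,\dots)$ of $I$ over $\overline K$ satisfies $z_1^p=z_2^p=\cdots$ or has at most $q$ nonzero coordinates. Then $H^{\Sym}(K[X]/I;t)$ is rational.
\end{corollary}

The proof in \cite{BR26}, the only earlier one we know, takes place in a direct limit of spaces of symmetric polynomials. The maps defining this limit are not multiplicative. Breloer and Riener therefore introduce two products and an order on partitions, prove that an initial space is closed under both products, split the quotient by partition rank, and construct a module structure on each piece.

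None of these constructions is needed if one keeps the ordinary multiplication of $A_n$. We show that for large $n$ the algebra $A_n$ is generated by the first $D$ power sums. All these algebras are then quotients of one polynomial ring, and a limit of Hilbert series of such quotients is again one. We share with \cite{BR26} the use of averaging, of initial terms and of the Hilbert--Serre theorem, and the idea of multiplying $f$ by the variables of $m_1$ comes from \cite[Lemma 3.7]{BR26}. A related finiteness phenomenon, for algebras of deformed power sums with generic parameters, was found by Sergeev and Veselov \cite{SV04} and studied in connection with symmetric subspace arrangements in \cite{BCES16}. No result of these papers is used in our proofs.

\medskip

\noindent\textbf{Isotypic Hilbert series.}
For a partition $\mu=(\mu_1,\dots,\mu_\ell)$ and $n\ge|\mu|$, let $\mu(n)$ be the partition of $n$ obtained by enlarging the first part. Let $c_{\mu,d}(n)$ be the multiplicity of the corresponding irreducible representation in the degree $d$ part of $K[X_n]/I_n$. The same bound on generators recovers \cite[Theorem 1.3]{BR26}.

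\begin{theorem}\label{thm_isotypic}
For every homogeneous symmetric ideal $I$ and every partition $\mu$, the limits in
\[
H^\mu(K[X]/I;t)=\sum_{d\ge0}\Bigl(\lim_{n\to\infty}c_{\mu,d}(n)\Bigr)t^d
\]
exist. The series is rational under $(\ast)$, and hence under $(\dagger)$.
\end{theorem}

When $(\ast)$ fails, the number of generators of $A_n$ is unbounded. A different argument, which relies on a Noetherianity theorem of Nagel and R\"omer \cite{NR19}, still applies and settles \cite[Conjecture 5.10]{BR26}.

\begin{theorem}\label{thm_all}
If $I$ is a nonzero homogeneous symmetric ideal, then $H^\mu(K[X]/I;t)$ is rational for every partition $\mu$. In particular, $H^{\Sym}(K[X]/I;t)$ is rational.
\end{theorem}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec_series} contains two short lemmas on limits. Section~\ref{sec_structure} bounds the generators of $A_n$ and completes the proof of Theorem~\ref{thm_main}. Section~\ref{sec_isotypic} deduces Theorem~\ref{thm_isotypic}. Section~\ref{sec_hook}, on which nothing earlier depends, proves Theorem~\ref{thm_all}. Two open questions are raised in Section~\ref{sec_open}.

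\section{The Symmetric Hilbert Series}\label{sec_series}

Throughout, $I\subset K[X]$ is a homogeneous symmetric ideal, and $[V]_d$ is the degree $d$ part of a graded vector space $V$.

\subsection{Averaging and stabilization}
The averaging operator
\[
\phi_n=\frac1{n!}\sum_{\sigma\in\Sym(n)}\sigma
\]
on $K[X_n]$ preserves $I_n$, is constant on orbits, and commutes with multiplication by symmetric polynomials. The algebra $A_n$ is spanned by the classes of the symmetric polynomials $\phi_n(m)$, where $m$ runs over the monomials of $K[X_n]$.

\begin{lemma}\label{lemma_stable}
For each $d$, the sequence $\dim_K[A_n]_d$ is eventually constant.
\end{lemma}

\begin{proof}
Since $\phi_{n+1}(I_n)\subset I_{n+1}$, the operator $\phi_{n+1}$ induces a linear map $[A_n]_d\to[A_{n+1}]_d$, which sends the class of $\phi_n(m)$ to that of $\phi_{n+1}(m)$. For $n\ge d$ every monomial of degree $d$ has a permuted copy in $K[X_n]$, so this map is surjective. A non-increasing sequence of non-negative integers is eventually constant.
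\end{proof}

\subsection{Limits of Hilbert series}
Let $P$ be a polynomial ring over $K$ in finitely many variables of positive degrees $d_1,\dots,d_k$, and let $\mathfrak a\subset P$ be a homogeneous ideal. We recall two textbook facts. The series $H(P/\mathfrak a;t)$ is unchanged when $\mathfrak a$ is replaced by its initial ideal for a monomial order \cite[Theorem 15.3]{Eis95}. By the Hilbert--Serre theorem \cite[Theorem 11.1]{AM69}, it equals $Q(t)/\prod_i(1-t^{d_i})$ for some $Q\in\ZZ[t]$. The next lemma is a standard compactness argument.

\begin{lemma}\label{lemma_limit}
Let $\mathfrak a_n\subset P$ be homogeneous ideals such that $H(P/\mathfrak a_n;t)$ converges coefficientwise. Then the limit is $H(P/\mathfrak a;t)$ for some monomial ideal $\mathfrak a$. In particular, it has the form $Q(t)/\prod_i(1-t^{d_i})$ with $Q\in\ZZ[t]$.
\end{lemma}

\begin{proof}
We may assume that the $\mathfrak a_n$ are monomial ideals. There are countably many monomials, so by a diagonal argument we may pass to a subsequence in which each monomial lies either in all but finitely many $\mathfrak a_n$ or in only finitely many. The monomials of the first kind span an ideal $\mathfrak a$. Each degree $d$ contains finitely many monomials, so $[\mathfrak a]_d=[\mathfrak a_n]_d$ for large $n$.
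\end{proof}

\section{Structure of the Invariant Rings}\label{sec_structure}

Write $p_k=x_1^k+\dots+x_n^k$ for $k\ge1$. By Newton's identities, every symmetric polynomial of degree $d$ in $K[X_n]$ lies in $K[p_1,\dots,p_d]$. Thus the power sums generate $A_n$, and our task is to eliminate those of large degree.

\subsection{The average of a monomial}
Modulo lower power sums, the average of a monomial depends only on its degree and its number of variables. The factor that appears is the value at $n$ of the rational function
\[
\gamma_\ell(z)=\frac{(-1)^{\ell-1}(\ell-1)!}{z(z-1)\cdots(z-\ell+1)}.
\]
This is one coefficient in the classical expansion of monomial symmetric functions in power sums, see \cite{Dou72}. We prove it directly.

\begin{lemma}\label{lemma_average}
Let $m\in K[X_n]$ be a monomial of degree $d\ge1$ involving exactly $\ell$ variables. Then
\[
\phi_n(m)\equiv\gamma_\ell(n)\,p_d
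\]
modulo the linear subspace $K[p_1,\dots,p_{d-1}]$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=1$ we have $\phi_n(m)=p_d/n$. If $m$ involves $\ell+1$ variables, write $m=x_j^ku$, where $u$ involves the other $\ell$ variables. Both $p_k$ and $\phi_n(u)$ are symmetric of degree less than $d$, so
\[
0\equiv p_k\,\phi_n(u)=\sum_{i=1}^n\phi_n(x_i^ku)\equiv\ell\,\gamma_\ell(n)\,p_d+(n-\ell)\,\phi_n(m).
\]
Indeed, $\ell$ of the monomials $x_i^ku$ involve exactly $\ell$ variables, and the other $n-\ell\ge1$ are permuted copies of $m$. Since $\gamma_{\ell+1}(n)=-\ell\gamma_\ell(n)/(n-\ell)$, the claim follows.
\end{proof}

\subsection{A uniform bound on the generators}

\begin{proposition}\label{prop_generation}
Let $f$ and $a$ be as in $(\ast)$, and put $D=\deg f+a-1$. For all large $n$, the algebra $A_n$ is generated by the classes of $p_1,\dots,p_D$.
\end{proposition}

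\begin{proof}
The polynomial $g=x_1\cdots x_af\in I$ has degree $D+1$. Let $b_\ell$ be the sum of the coefficients of those monomials of $g$ that involve exactly $\ell$ variables. Then $b_\ell=0$ for $\ell<a$, and $b_a=f(\one_a)\ne0$. As $\gamma_\ell$ vanishes to order exactly $\ell$ at infinity, the rational function $\gamma=\sum_\ell b_\ell\gamma_\ell\in K(z)$ is nonzero. Hence for all large $n$ we have $g\in I_n$ and $\gamma(n)\neq0$.

Fix such an $n$, and let $d>D$ be arbitrary. Every monomial of $g$ already involves $x_1$, so multiplying it by a power of $x_1$ does not change its number of variables. By Lemma~\ref{lemma_average},
\[
\phi_n\bigl(x_1^{\,d-D-1}g\bigr)\equiv\gamma(n)\,p_d \pmod{K[p_1,\dots,p_{d-1}]}.
\]
The left side lies in $I_n$. Thus in $A_n$ every $p_d$ with $d>D$ is a polynomial in $p_1,\dots,p_{d-1}$, and so, by induction on $d$, in $p_1,\dots,p_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
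The first assertion is Lemma~\ref{lemma_stable}. Suppose that $(\dagger)$ holds, and permute the variables so that those of $m_1$ are $x_1,\dots,x_a$. Then $m_1$ is the only monomial of $f$ that does not vanish at $\one_a$, so the homogeneous component of $f$ containing $m_1$ satisfies $(\ast)$. (If $m_1=1$, this component is a nonzero constant and we take $a=1$.)

Under $(\ast)$, Proposition~\ref{prop_generation} shows that for all large $n$ the algebra $A_n$ is a graded quotient of the polynomial ring with variables of degrees $1,\dots,D$. Now apply Lemma~\ref{lemma_limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_geometric}]
By hypothesis $\one_{q+1}$ is not a zero of $I$, so $(\ast)$ holds.
\end{proof}

\subsection{Two examples}
The first example shows the elimination at work. The second shows that $(\ast)$ is exactly the condition for a uniform bound on the generators.

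\begin{example}
For $I=(x_i-x_j\mid i,j\ge1)$, take $f=x_1-x_2$ and $a=1$. Then $D=1$, $g=x_1^2-x_1x_2$ and $\gamma(n)=1/(n-1)$. The relation that eliminates $p_d$ for $d\ge2$ is
\[
\phi_n(x_1^{d-2}g)=\frac{np_d-p_1p_{d-1}}{n(n-1)}\in I_n.
\]
This agrees with $A_n\cong K[p_1]$ and $H^{\Sym}(K[X]/I;t)=1/(1-t)$.
\end{example}

\begin{example}
Suppose that $(\ast)$ fails, as it does for $I=(x_ix_j(x_i-x_j)\mid i,j\ge1)$. Then none of $p_1,\dots,p_n$ can be omitted as a generator of $A_n$. Otherwise there would be a homogeneous relation $p_d=F(p_1,\dots,p_{d-1})$ in $A_n$ with $1\le d\le n$. Evaluating it at $\one_a$ gives $a=F(a,\dots,a)$ for $a=1,\dots,n$. But $F(z,\dots,z)$ is divisible by $z^2$ and has degree at most $d$. So $z-F(z,\dots,z)$ would be a nonzero polynomial of degree at most $n$ with the roots $0,1,\dots,n$.
\end{example}

\section{Isotypic Hilbert Series}\label{sec_isotypic}

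As in \cite[Section 5]{BR26}, we pass through the invariants of Young subgroups. The determinantal formula for characters takes the place of the inversion of stable Kostka matrices used there.

\subsection{Invariants of Young subgroups}
Let $\nu=(\nu_2,\dots,\nu_\ell)$ be a possibly empty sequence of non-negative integers with sum $s$. For $n\ge s$ put
\[
Y_n=\Sym(\nu_2)\times\dots\times\Sym(\nu_\ell)\times\Sym(n-s),\qquad A_n^\nu=(K[X_n]/I_n)^{Y_n},
\]
where the factors act on consecutive blocks of variables. Thus $Y_n\subset Y_{n+1}$.

\begin{lemma}\label{lemma_young}
The coefficientwise limit $H_\nu(t)=\lim_{n\to\infty}H(A_n^\nu;t)$ exists. Under $(\ast)$ it is rational.
\end{lemma}

\begin{proof}
For $n\ge s+d$, every monomial of degree $d$ in $K[X_{n+1}]$ is moved into $K[X_n]$ by an element of $Y_{n+1}$. So averaging over $Y_{n+1}$ maps $[A_n^\nu]_d$ onto $[A_{n+1}^\nu]_d$, and the limit exists as in Lemma~\ref{lemma_stable}.

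The algebra $A_n^\nu$ is generated by the power sums of the individual blocks. The $k$-th power sum of the last block is $p_k$ minus those of the other blocks. Hence $A_n^\nu$ is generated by $A_n$ and the first $\nu_i$ power sums of the block of size $\nu_i$, for $2\le i\le\ell$. By Proposition~\ref{prop_generation}, for large $n$ it has $D+s$ generators whose degrees do not depend on $n$. Apply Lemma~\ref{lemma_limit}.
\end{proof}

\subsection{Isotypic rationality}

\begin{proof}[Proof of Theorem~\ref{thm_isotypic}]
For an integer sequence $\alpha$ with sum $n$, let $\xi^\alpha$ be the permutation character of $\Sym(n)$ on the cosets of $\prod_i\Sym(\alpha_i)$, or zero if some $\alpha_i$ is negative. The determinantal formula \cite[Theorem 2.3.15]{JK81} states that the irreducible character indexed by $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is
\[
\chi^\lambda=\sum_{w\in\Sym(\ell)}\sgn(w)\,\xi^{(\lambda_i-i+w(i))_{1\le i\le\ell}}.
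\]
For $\lambda=\mu(n)$, the entries after the first form the sequence $\nu(w)=(\mu_i-i+w(i))_{2\le i\le\ell}$, which does not depend on $n$. Omit those $w$ for which it has a negative entry. Frobenius reciprocity gives $c_{\mu,d}(n)=\sum_w\sgn(w)\dim_K[A_n^{\nu(w)}]_d$, and therefore
\begin{equation}\label{eq_det}
H^\mu(K[X]/I;t)=\sum_w\sgn(w)\,H_{\nu(w)}(t).
\end{equation}
Both assertions follow from Lemma~\ref{lemma_young}.
\end{proof}

\section{Hook Specht Ideals and the General Case}\label{sec_hook}

We now remove the support condition. For a finite set $S$ of indices, let $\Delta_S$ be the product of the $x_j-x_i$ with $i<j$ in $S$. The \emph{hook Specht ideal} $J_r$ is generated by the $\Delta_S$ with $|S|=r+1$. In particular $J_0=K[X]$. The symmetric Hilbert series of $K[X]/J_r$ is computed in \cite[Theorem 4.1]{BR26}. We treat all modules annihilated by $J_r$ at once, which allows an induction on $r$.

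\subsection{Symmetric modules and their coinvariants}
Put $G=\bigcup_n\Sym(n)$, and let $G_s$ be the subgroup fixing each of $1,\dots,s$. By a \emph{symmetric module} we mean a non-negatively graded $K[X]$-module $M$ with a degree-preserving linear action of $G$, such that $\sigma(fy)=\sigma(f)\sigma(y)$ for $f\in K[X]$ and $y\in M$, every element is fixed by some $G_s$, and finitely many orbits generate $M$. We need two published results.

\begin{enumerate}
\item[(F1)] A symmetric ideal of $K[X_n]$ containing a nonzero homogeneous polynomial of degree $d$ in $k$ variables, with $n\ge k+d$, contains a product of polynomials $\Delta_S$ over pairwise disjoint sets $S$ \cite[Proposition 2]{MRV21}.
\item[(F2)] Every submodule of a finitely generated FI-module over the FI-algebra $(K[X_n])_n$ is finitely generated \cite[Theorem 6.15]{NR19}.
\end{enumerate}

The product in (F1) divides $\Delta_{\{1,\dots,n\}}$, so a nonzero $I$ contains some $J_r$. By (F2), a graded $G$-stable submodule $M'$ of a symmetric module $M$ is again a symmetric module. To see this, choose finitely many $y_j$, all fixed by $G_s$, whose orbits generate $M$. The $K[X_n]$-spans $M_n$ of the $\sigma y_j$ with $\sigma(1),\dots,\sigma(s)\le n$ form a finitely generated FI-module with union $M$, and (F2) applies to $(M'\cap M_n)_n$.

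Let $M_G$ be the space of coinvariants, the quotient of $M$ by the $K$-span of all $\sigma y-y$. It is spanned by the classes $[my_j]$ with $m$ a monomial, and in each degree there are finitely many monomials up to $G_s$. So the series $h(M)=H(M_G;t)$ is defined. In characteristic $0$ the functor $M_G=\varinjlim M_{\Sym(n)}$ is exact, so $h$ is additive in exact sequences. This advantage of coinvariants is pointed out in \cite[Section 6]{KLS17}.

\subsection{Induction over the hook Specht ideals}
The auxiliary module in the next proof is modelled on the classical relations, given by Cramer's rule, among the maximal minors of a matrix.

\begin{proposition}\label{prop_modules}
If $M$ is a symmetric module with $J_rM=0$, then $h(M)$ is rational.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ we have $M=0$, so let $r\ge1$. Let $E=\bigoplus_iE^i$ be the exterior algebra over $K[X]$ on symbols $v_1,v_2,\dots$, which $G$ permutes. Write $v_S$ for its standard basis elements. For $k\ge0$, let $\partial_k$ be the $K[X]$-linear antiderivation with $\partial_kv_i=x_i^k$. It commutes with $G$. Give the basis elements of $E^r$ degree $\binom r2$, and put
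\[
L=E^r\Big/\sum_{k\ge0}\partial_kE^{r+1},\qquad N=L\otimes_{K[X]}M.
\]
Then $N$ is a symmetric module: with $y_j$ and $s$ as above, it is generated by the orbits of the $v_S\otimes y_j$ with $S\subset\{1,\dots,s+r\}$.

\medskip\noindent\textbf{Step 1: $h(M)-h(N)$ is rational.}
The map $\delta=\partial_{r-1}\cdots\partial_0\colon E^r\to K[X]$ sends $v_S$ to the Vandermonde determinant $\pm\Delta_S$, so its image is $J_{r-1}$. For $|T|=r+1$, the polynomial $\delta\partial_kv_T$ is alternating in the variables indexed by $T$ and hence lies in $J_r$. We therefore have a graded equivariant map
\[
\pi\colon N\to M,\qquad u\otimes y\mapsto\delta(u)y,
\]
with cokernel $M/J_{r-1}M$.

For $u\in E^i$ and $w\in E^{r+1-i}$, the Leibniz rule gives $\partial_ku\wedge w=(-1)^{i+1}u\wedge\partial_kw$ in $L$. Moving the $r$ factors of $\delta$ across one at a time, we obtain $\delta(u)w=\pm\delta(w)u$ in $L$ for all $u,w\in E^r$, with a sign depending only on $r$. Thus $\delta(u)y=\pm u\otimes\pi(y)$ for all $y\in N$, and $J_{r-1}$ annihilates $\ker\pi$. By (F2), $\ker\pi$ is a symmetric module. The induction hypothesis now shows that $h(M)-h(N)=h(\coker\pi)-h(\ker\pi)$ is rational.

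\medskip\noindent\textbf{Step 2: the variables satisfy a common monic equation on $N$.}
Define commuting, equivariant, $K[X]$-linear operators $q_1,\dots,q_r$ on $E$ by $q_jv_S=(\sum_{i\in S}x_i^j)v_S$. Evaluating on $v_S$ gives $q_j\partial_k=\partial_kq_j-\partial_{j+k}$. Hence the polynomial ring $C=K[q_1,\dots,q_r]$, with $\deg q_j=j$, acts on $L$ and on $N$. By Newton's identities there is a monic $F\in C[z]$ of degree $r$ which acts on each $v_S$ with $|S|=r$ as $\prod_{j\in S}(z-x_j)$.

We claim that $F(x_i)v_S=0$ in $L$ for every $i$. Write $\prod_{j\in S}(z-x_j)=\sum_k\beta_kz^k$ with $\beta_k\in K[X]$. The antiderivation $\sum_k\beta_k\partial_k$ kills $v_j$ for $j\in S$, so it sends $v_i\wedge v_S$ to $F(x_i)v_S$. This proves the claim, and thus $F(x_i)N=0$ for all $i$.

\medskip\noindent\textbf{Step 3: $h(N)$ is rational.}
Let $1\le k<r$. If $y\in N$ is fixed by $G_s$, then the class $[x_i^ky]\in N_G$ is the same for all $i>s$. Taking $i$ large shows that this class is linear in $y$ and unchanged when $y$ is replaced by $\sigma y$. So $\tau_k[y]=[x_i^ky]$ defines an operator of degree $k$ on $N_G$. These operators commute with each other and with $C$.

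Choose finitely many homogeneous elements $y$ whose orbits generate $N$, and choose $s$ so that $G_s$ fixes them all. By Step 2, $N_G$ is spanned over $C$ by the classes $[x^\alpha y]$ with all $\alpha_i<r$. Such a class is obtained from $[x_1^{\alpha_1}\cdots x_s^{\alpha_s}y]$ by applying $\tau_{\alpha_i}$ for each $i>s$ with $\alpha_i>0$. Hence $N_G$ is a finitely generated graded module over $C[\tau_1,\dots,\tau_{r-1}]$, and $h(N)$ is rational by the Hilbert--Serre theorem. With Step 1, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
By \eqref{eq_det} it suffices to show that each $H_\nu(t)$ is rational. Put $Y=\bigcup_nY_n$, and let $M=(K[X]/I)\otimes_KK[G/Y]$ with the diagonal action of $G$. This is a symmetric module, and by (F1) it is annihilated by some $J_r$. Its coinvariants are
\[
M_G\cong(K[X]/I)_Y\cong\varinjlim\,(K[X_n]/I_n)_{Y_n}\cong\varinjlim A_n^\nu.
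\]
The last limit is taken along the averaging maps of Lemma~\ref{lemma_young}, which are eventually bijective in each degree. Thus $H_\nu(t)=h(M)$, and Proposition~\ref{prop_modules} applies.
\end{proof}

\section{Conclusion and open questions}\label{sec_open}

Under $(\dagger)$, rationality of the symmetric and isotypic Hilbert series comes from a single fact: boundedly many power sums generate the rings $A_n$. This determines a denominator, but the compactness argument of Lemma~\ref{lemma_limit} gives no control of the numerator. Can its degree be bounded explicitly in terms of generators of $I$?

A second question concerns several sets of variables, for which \cite[Conjecture 5.12]{BR26} predicts the shape of the isotypic Hilbert series. Escofet, Riener and Verdure \cite{ERV26} have extended (F1) to that setting, with alternants in place of Vandermonde determinants. It is natural to ask whether the induction of Section~\ref{sec_hook} has an analogue for their alternant ideals.

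\end{document}
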